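\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ring}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of support convergence\\ in the single ring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guionnet and Zeitouni proved that the spectrum of $U_nT_nV_n$, with $U_n,V_n$
Haar unitary, converges to an annulus. We give an elementary, self-contained
proof, both in probability and almost surely. Outliers are excluded in one page,
by multiplying $\det(I-wA)$ by a Taylor polynomial of its reciprocal and applying
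Schur orthogonality. That the eigenvalues fill the annulus follows from two
classical integrals over the sphere. No result from random matrix theory or free
probability is used. In particular, the single ring theorem is not an input but
a by-product.
\end{abstract}

\section{Introduction}

Let $T_n$ be a possibly random $n\times n$ diagonal matrix with nonnegative
entries. Let $U_n,V_n$ be Haar distributed on the unitary group, with
$T_n,U_n,V_n$ independent, and put $A_n=U_nT_nV_n$. We write $L_X$ for the
empirical eigenvalue measure of a matrix $X$, $\rho(X)$ for its spectral radius
and $\|X\|$ for its operator norm. For a compactly supported probability measure
$\Theta$ on $[0,\infty)$, set
\[
 a=\Big(\int s^{-2}\,\Theta(ds)\Big)^{-1/2},\qquad
 b=\Big(\int s^{2}\,\Theta(ds)\Big)^{1/2},\qquad
 \Ring=\{z\in\C: a\le |z|\le b\},
\]
with $a=0$ if the first integral is infinite. Define $a_n,b_n$ in the same way
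from $L_{T_n}$.

\begin{theorem}\label{main}
Suppose that the following convergences hold almost surely (respectively, in
probability):
\begin{itemize}
\item[\rm(H1)] $L_{T_n}\to\Theta$ weakly;
\item[\rm(H2)] $(\|T_n\|-M)_+\to0$ for some finite, possibly random, $M$;
\item[\rm(H3)] if $a>0$, then $a_n\to a$ and $n^{-1/4}\|T_n^{-1}\|\to0$.
\end{itemize}
Then, almost surely (respectively, in probability), $\supp L_{A_n}=\spec A_n$
converges to $\Ring$ in Hausdorff distance, and $L_{A_n}$ converges weakly to a
deterministic probability measure $\mu$ with $\supp\mu=\Ring$.
\end{theorem}

Here $\|T_n^{-1}\|=\infty$ if $T_n$ is singular. Theorem~\ref{main} contains both
assertions of the main theorem of Guionnet and Zeitouni \cite[Theorem 2]{GZ}.
They assume (H1), $\PP(\|T_n\|>M)\to0$, $a_n\to a$, $b_n\to b$, and
$\sup_n\|T_n^{-1}\|<\infty$ if $a>0$. They also assume bounds on the least
singular value of $z-A_n$ and on the Stieltjes transform of $L_{T_n}$, which we
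do not need.

\paragraph{Previous work.}
The convergence in probability of $L_{A_n}$ is the single ring theorem. It was
predicted by Feinberg and Zee \cite{FZ} and proved by Guionnet, Krishnapur and
Zeitouni \cite{GKZ}. The limit is the Brown measure computed by Haagerup and
Larsen \cite{HL}. Rudelson and Vershynin \cite{RV} removed the assumption on the
least singular value. The assumption on the Stieltjes transform was weakened by
Basak and Dembo \cite{BD} and removed by Ho and Zhong \cite{HZ}; see also the
local law \cite{BES}.

Support convergence has two halves: there are no outliers, and the eigenvalues
fill the ring. The first half is proved in \cite{GZ} by Schwinger--Dyson
equations, estimates on $R$-diagonal operators and concentration of measure. It
can also be approached through strong asymptotic freeness \cite{CM}. The simplest
earlier proof we know is that of Benaych-Georges \cite{BG}. He bounds
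$\E\Tr A_n^k(A_n^k)^*$ for $k$ up to order $n^{1/6}$, using Weingarten calculus,
uniform estimates on the Weingarten function and a count of permutations. He
obtains outlier probabilities $e^{-cn^{1/6}}$ and
$\rho(A_n)-b_n\lesssim n^{-1/6}\log n$. For the second half, both \cite{GZ} and
\cite{BG} quote the single ring theorem.

\paragraph{What is new.}
The contribution is the proof.
\begin{itemize}
\item Section~\ref{out} alone replaces the arguments of \cite{GZ} and \cite{BG}
for the absence of outliers. It rests on the polynomial identity \eqref{key}. It
also gives a stronger estimate: for deterministic $T_n\ne0$ and $0<\delta\le1$,
\begin{equation}\label{exp}
 \PP\big(\rho(A_n)>(1+\delta)b_n\big)\le
 6n\exp\Big(-\frac{n\delta^2b_n^2}{4\|T_n\|^2}\Big).
\end{equation}
This improves $e^{-cn^{1/6}}$ to $e^{-cn}$, and $n^{-1/6}\log n$ to
$\sqrt{(\log n)/n}$.
\item Sections~\ref{det} and~\ref{fill} replace the appeal to the single ring
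theorem, and give the filling of the ring almost surely. They rest on the
negative moment bound \eqref{neg}. A reader who accepts \cite{GKZ} and wants only
the convergence in probability of \cite{GZ} can stop after Section~\ref{out}.
\end{itemize}

Two ideas come from elsewhere. Studying the spectral radius through $\det(I-wA)$
is the approach of Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG} for
matrices with independent entries. The formulas \eqref{schur} and \eqref{FK},
which we derive below, appear in Fyodorov and Khoruzhenko \cite{FK}. They also
studied regularized negative moments, and observed that the limit of
$\frac1n\log\E|\det(z-A_n)|^2$ reproduces the potential of the Haagerup--Larsen
measure.

\paragraph{Two reductions.}
The matrices $U_nT_nV_n$, $(V_nU_n)T_n$ and $T_n(V_nU_n)$ have the same
eigenvalues, and $V_nU_n$ is Haar distributed and independent of $T_n$. So from
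now on $A_n=U_nT_n$.

We prove the almost sure statement, by an argument that applies verbatim along
any deterministic subsequence of dimensions. The statement in probability
follows, because a sequence converges in probability if and only if every
subsequence has a further subsequence that converges almost surely to the same
limit.

In Propositions~\ref{radius} and~\ref{moments}, $T$ is a deterministic
nonnegative diagonal $n\times n$ matrix, $U$ is Haar unitary, and $A=UT$. We
apply them conditionally on $T_n$, one $n$ at a time. Nothing is assumed about
the joint law for different $n$.

\section{There are no outliers}\label{out}

Let $e_j(X)=\Tr\Lambda^jX$ and $h_j(X)=\Tr\Sym^jX$ be the elementary and the
complete symmetric polynomials in the eigenvalues of $X$. Thus $e_0=h_0=1$,
$e_j=0$ for $j>n$, and, as power series,
\[
 \det(I-wX)=\sum_{j\ge0}(-1)^je_j(X)w^j,\qquad
 \frac1{\det(I-wX)}=\sum_{j\ge0}h_j(X)w^j .
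\]
Schur orthogonality says that the matrix entries of an irreducible unitary
representation $\pi$ of dimension $d$ are orthogonal in $L^2$, with squared norm
$1/d$. Hence $\E|\Tr(\pi(U)B)|^2=\Tr(B^*B)/d$ for every $d\times d$ matrix $B$.
The representations $\Lambda^j\C^n$ ($j\le n$) and $\Sym^j\C^n$ of the unitary
group are irreducible. Taking $B=\Lambda^jT$ and $B=\Sym^jT$ gives
\begin{equation}\label{schur}
 \E|e_j(A)|^2=\frac{e_j(T^2)}{\binom nj}\quad(j\le n),\qquad
 \E|h_j(A)|^2=\frac{h_j(T^2)}{\binom{n+j-1}{j}} .
\end{equation}

\begin{proposition}\label{radius}
Let $k\ge1$ be an integer, let $0<q<1$, and put
$\beta=\big(\frac1n\Tr T^2+\frac kn\|T\|^2\big)^{1/2}$. Then
\[
 \PP\big(\rho(A)>\beta/q\big)\le \frac{kq^k}{1-q}.
\]
\end{proposition}

\begin{proof}
We may assume $T\neq0$. We first check that
\begin{equation}\label{coef}
 \E|e_j(A)|^2\le\beta^{2j}\quad(j\ge0),\qquad
 \E|h_l(A)|^2\le\beta^{2l}\quad(0\le l\le k).
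\end{equation}
The first bound follows from \eqref{schur} and Maclaurin's inequality
$e_j(T^2)/\binom nj\le(\frac1n\Tr T^2)^j$. For the second, put $p_i=\Tr T^{2i}$.
Newton's identity, used for $l$ and for $l-1$, and the inequality
$p_i\le\|T\|^2p_{i-1}$ for $i\ge2$ give
\[
 l\,h_l(T^2)=\sum_{i=1}^lp_i\,h_{l-i}(T^2)
 \le\big(p_1+(l-1)\|T\|^2\big)h_{l-1}(T^2)\le n\beta^2h_{l-1}(T^2)
 \qquad(1\le l\le k).
\]
So $h_l(T^2)\le\beta^{2l}n^l/l!\le\beta^{2l}\binom{n+l-1}{l}$, which proves
\eqref{coef}.

Now multiply $\det(I-wA)$ by the first $k$ terms of its reciprocal. The terms of
total degree less than $k$ are the same as in the full product, so they add up to
$1$. This gives the polynomial identity
\begin{equation}\label{key}
 \det(I-wA)\sum_{l=0}^{k-1}h_l(A)w^l
 =1+\sum_{l=0}^{k-1}\ \sum_{j\ge k-l}(-1)^je_j(A)h_l(A)\,w^{j+l}.
\end{equation}
If $A$ has an eigenvalue $\lambda$ with $|\lambda|>\beta/q$, the left side
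vanishes at $w=1/\lambda$, and therefore
\[
 1\le Z:=\sum_{l=0}^{k-1}\ \sum_{j\ge k-l}|e_j(A)h_l(A)|\,(q/\beta)^{j+l}.
\]
By \eqref{coef} and Cauchy--Schwarz,
$\E Z\le\sum_{l<k}\sum_{j\ge k-l}q^{j+l}=kq^k/(1-q)$. Markov's inequality
finishes the proof.
\end{proof}

Apply the proposition to $T_n$ with $k=\lceil\sqrt n\,\rceil$. The bound is
summable in $n$ for each $q$, and $\beta\to b$ by (H1) and (H2). The
Borel--Cantelli lemma, with $q\uparrow1$ along a sequence, gives
$\limsup\rho(A_n)\le b$ almost surely.

If $a>0$, then $T_n$ is eventually invertible by (H3), and $A_n^{-1}$ has the
same eigenvalues as $U_n^*T_n^{-1}$. Apply the proposition to $T_n^{-1}$ whenever
it exists. Now $\beta^2=a_n^{-2}+\frac kn\|T_n^{-1}\|^2\to a^{-2}$ by (H3), so
$\limsup\rho(A_n^{-1})\le1/a$. We have proved that, almost surely,
\begin{equation}\label{noout}
 \max_{\lambda\in\spec A_n}\operatorname{dist}(\lambda,\Ring)\longrightarrow0 .
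\end{equation}

The estimate \eqref{exp}, which is not needed below, comes from the choice
$q=(1+\delta)^{-1/2}$ and $k=\lfloor n\delta b_n^2/\|T_n\|^2\rfloor$. Indeed
$\beta/q\le(1+\delta)b_n$, $k\le n\delta$, $1-q\ge\delta/4$, $q\le e^{-\delta/4}$
and $4e^{1/4}<6$. If $k=0$, the right side of \eqref{exp} exceeds $1$.

\section{The size of the characteristic polynomial}\label{det}

For $r>0$ put
\[
 D(r)=\max_{0\le u\le1}\det\big((1-u)r^2I+uT^2\big)\ \ge r^{2n}.
\]
The next proposition shows that $|\det(z-A)|^2$ is rarely much larger or much
smaller than $D(|z|)$. We write $d^2z$ for Lebesgue measure on $\C$.

\begin{proposition}\label{moments}
For $z\ne0$,
\begin{equation}\label{pos}
 \E|\det(z-A)|^2\le(n+1)D(|z|).
\end{equation}
If $\|T\|\le\frac12$, $0<r<\frac12$ and $0<\alpha<1$, then
\begin{equation}\label{neg}
 \E\int_{r<|z|<1/2}|\det(z-A)|^{-2(1-\alpha)}\,d^2z\le\frac{2\pi n}{\alpha\,D(r)}.
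\end{equation}
\end{proposition}

\begin{proof}
The variables $e_j(A)$ are orthogonal, since $e^{it}U$ has the same law as $U$.
By \eqref{schur} and the beta integral
$\binom nj^{-1}=(n+1)\int_0^1u^j(1-u)^{n-j}\,du$,
\begin{equation}\label{FK}
 \E|\det(z-A)|^2=\sum_{j=0}^n|z|^{2(n-j)}\frac{e_j(T^2)}{\binom nj}
 =(n+1)\int_0^1\det\big((1-u)|z|^2I+uT^2\big)\,du .
\end{equation}
This proves \eqref{pos}.

Let $\sigma$ be the uniform probability measure on the unit sphere of
$\C^n=\R^{2n}$. We use two classical formulas:
\begin{align}
 \int\|Bx\|^{-2n}\,\sigma(dx)&=|\det B|^{-2}
   &&(B\text{ invertible}),\label{vol}\\
 \int\|v-sy\|^{-2n}\,\sigma(dy)&=\frac{\max(\|v\|,s)^{2-2n}}{\big|\|v\|^2-s^2\big|}
   &&(v\in\C^n,\ 0\le s\ne\|v\|).\label{poisson}
\end{align}
Formula \eqref{vol} is obtained by computing the volume of $\{v:\|Bv\|\le1\}$ in
polar coordinates. For $\|v\|<s$, formula \eqref{poisson} says that the Poisson
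kernel $(1-\|w\|^2)/\|w-y\|^{2n}$ of the unit ball of $\R^{2n}$ has integral $1$
at $w=v/s$. The case $\|v\|>s$ follows because $\|tx-sy\|=\|sx-ty\|$ for unit
vectors $x,y$ and real $s,t$.

Put $\theta=1-\alpha/n\in(0,1)$ and let $r<|z|<\frac12$. All singular values of
$B=z-A$ are at most $1$, so $|\det B|\le\|Bx\|$ for every unit vector $x$. Hence,
for $z\notin\spec A$, \eqref{vol} gives
\begin{equation}\label{step}
 |\det(z-A)|^{-2(1-\alpha)}=\int\frac{|\det B|^{2\alpha}}{\|Bx\|^{2n}}\,\sigma(dx)
 \le\int\|zx-UTx\|^{-2n\theta}\,\sigma(dx).
\end{equation}
Fix $x$ and put $s=\|Tx\|\le\frac12$. The vector $UTx$ is uniform on the sphere
of radius $s$. By Jensen's inequality and \eqref{poisson}, for $|z|\ne s$,
\[
 \E\|zx-UTx\|^{-2n\theta}
 \le\bigg(\frac{\max(|z|,s)^{2-2n}}{\big||z|^2-s^2\big|}\bigg)^{\theta}
 \le\frac{\max(r,s)^{-2n}}{\big||z|^2-s^2\big|^{\theta}},
\]
where we used $\max(r,s)\le\max(|z|,s)\le1$. Moreover,
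\[
 \int_{|z|<1}\big||z|^2-s^2\big|^{-\theta}\,d^2z
 =\pi\int_0^1|t-s^2|^{-\theta}\,dt\le\frac{2\pi}{1-\theta}=\frac{2\pi n}{\alpha}.
\]
By \eqref{step} and Tonelli's theorem, the left side of \eqref{neg} is therefore
at most
\[
 \frac{2\pi n}{\alpha}\int\max(r,\|Tx\|)^{-2n}\,\sigma(dx).
\]
Finally, choose $u\in[0,1]$ such that $Q=(1-u)r^2I+uT^2$ has determinant $D(r)$.
Then $\max(r,\|Tx\|)\ge\|Q^{1/2}x\|$. By \eqref{vol} again, the last integral is
at most $1/\det Q=1/D(r)$.
\end{proof}

\section{The eigenvalues fill the ring}\label{fill}

\paragraph{Step 1: the limiting potential.}
For $0\le u<1$ and $r>0$ define
\[
 F(u,r)=\int\log\big((1-u)r^2+us^2\big)\,\Theta(ds),\qquad
 \Phi(r)=\sup_{0\le u<1}F(u,r).
\]
The function $\Phi$ is continuous, since $0\le\Phi(r')-\Phi(r)\le2\log(r'/r)$ for
$r\le r'$. Let $D_n$ be the function $D$ built from $T_n$. Almost surely,
\begin{equation}\label{Dlim}
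 \tfrac1n\log D_n(r)\to\Phi(r)\qquad\text{for all }r>0.
\end{equation}
Indeed, fix $0<\eta<1$. By (H1), (H2) and equicontinuity in $u$, the functions
$\frac1n\log\det((1-u)r^2I+uT_n^2)$ converge to $F(u,r)$ uniformly for
$u\in[0,1-\eta]$. Replacing $u$ by $(1-\eta)u$ multiplies $(1-u)r^2+us^2$ by at
least $1-\eta$. So restricting to $u\le1-\eta$ changes each side of \eqref{Dlim}
by at most $|\log(1-\eta)|$, and we let $\eta\downarrow0$.

Taking $u=0$ and using Jensen's inequality, we get
$2\log r\le\Phi(r)\le2\log\max(r,b)$. Thus $\Phi(|z|)$ is locally integrable on
$\C$, and $\Phi(r)=2\log r$ for $r>b$. For $0<r<a$, Jensen's inequality gives
\[
 \log u\le F(u,r)-\int\log s^2\,\Theta(ds)\le\log\big((1-u)r^2/a^2+u\big)\le0,
\]
so $\Phi$ is constant on $(0,a)$. Hence the rotation invariant distribution
\[
 \mu=\frac1{4\pi}\Delta\big[\Phi(|z|)\big]
\]
is supported in $\Ring$.

\paragraph{Step 2: $L_{A_n}\to\mu$ almost surely.}
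The events $\{\sup_n\|T_n\|\le K\}$, $K=1,2,\dots$, exhaust the probability space
up to a null set. Dividing all $T_n$ by $3K$ rescales $L_{A_n}$ and $\mu$ in the
same way. So it suffices to work on the event
$\mathcal E=\{\sup_n\|T_n\|\le\frac13\}$. Let $\Omega=\{z:|z|<\frac12\}$. By
Proposition~\ref{moments}, the sums
\[
 \sum_n\frac1{n^3}\int_\Omega\frac{|\det(z-A_n)|^2}{D_n(|z|)}\,d^2z,\qquad
 \sum_n\frac{\mathbf 1_{\{\|T_n\|\le1/2\}}}{n^3}
 \int_{r<|z|<1/2}\frac{D_n(r)}{|\det(z-A_n)|^{2(1-\alpha)}}\,d^2z
\]
have finite expectation. So the following holds almost surely on $\mathcal E$.
For almost every $z\in\Omega$ and all rational $r\in(0,|z|)$ and
$\alpha\in(0,1)$, we have for all large $n$
\[
 |\det(z-A_n)|^2\le n^3D_n(|z|),\qquad
 |\det(z-A_n)|^{2(1-\alpha)}\ge n^{-3}D_n(r).
\]
Put $\phi_n(z)=\frac1n\log|\det(z-A_n)|^2$. By \eqref{Dlim},
\[
 \frac{\Phi(r)}{1-\alpha}\le\liminf_n\phi_n(z)\le\limsup_n\phi_n(z)\le\Phi(|z|).
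\]
Letting $\alpha\downarrow0$ and $r\uparrow|z|$ shows that
$\phi_n(z)\to\Phi(|z|)$ almost everywhere in $\Omega$.

Each $\phi_n$ is an average of functions $\log|z-\lambda|^2$ with
$|\lambda|\le\frac13$. So the $\phi_n$ are bounded in $L^2(\Omega)$, and the
convergence holds in $L^1(\Omega)$. Consequently
$L_{A_n}=\frac1{4\pi}\Delta\phi_n\to\mu$ as distributions on $\Omega$. All the
$L_{A_n}$, and $\mu$, are supported in $\{|z|\le\frac13\}$. Hence $\mu$ is a
probability measure and $L_{A_n}\to\mu$ weakly.

\paragraph{Step 3: $\supp\mu=\Ring$.}
The support is a nonempty, closed, rotation invariant subset of $\Ring$. This
settles the case $a=b$. Suppose that $a<b$ and $\supp\mu\ne\Ring$. Then $\mu$
vanishes on $\{z:|z|\in J\}$ for some nonempty open interval $J\subset(a,b)$. The
continuous radial function $\Phi(|z|)$ is harmonic there, so
$\Phi(r)=2c\log r+c'$ on $J$ for some constants $c,c'$. Differentiating $F$ gives
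\[
 u\,\partial_uF=1-G,\qquad r\,\partial_rF=2(1-u)G,\qquad\text{where}\quad
 G(u,r)=\int\frac{\Theta(ds)}{1-u+us^2/r^2}.
\]
Let $r\in J$. The derivative $\partial_uF(u,r)$ equals $b^2/r^2-1>0$ at $u=0$. As
$u\uparrow1$ it decreases to $1-r^2/a^2\in[-\infty,0)$, by monotone convergence.
So $F(\cdot,r)$ attains its supremum at some $u_r\in(0,1)$, and $G(u_r,r)=1$.

The function $\Phi-F(u_r,\cdot)$ is nonnegative and vanishes at $r$, so its
derivative vanishes at $r$. This says that $c=1-u_r$. Hence $0<c<1$ and
$G(1-c,r)=1$ for all $r\in J$. But $G(1-c,\cdot)$ is strictly increasing, because
$\Theta\ne\delta_0$. This is a contradiction.

\paragraph{End of the proof of Theorem~\ref{main}.}
Given $\varepsilon>0$, cover $\Ring$ by finitely many open discs of radius
$\varepsilon$ centred in $\Ring$. Each disc has positive $\mu$-measure by Step~3.
By Step~2, almost surely each disc contains an eigenvalue of $A_n$ for all large
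$n$. Thus $\max_{z\in\Ring}\operatorname{dist}(z,\spec A_n)\to0$ almost surely.
Together with \eqref{noout}, this is convergence in Hausdorff distance. \qed

\end{document}
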